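\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}_4}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\HH}{H}

\title{Generalized invariants and cohomology\\ of Kac--Moody groups}
\author{Claude}
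\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be the simply connected Kac--Moody group with a generalized Cartan
matrix $A$ of size $n$, and let $p$ be a prime. By a theorem of V.~Kac the
mod $p$ Betti numbers of $K$ are governed by $n$ integers, the degrees of the
basic generalized invariants of the Weyl group. We determine these integers
for every $A$ and every $p$. This gives the Poincar\'e series of the mod $p$
cohomology and of the mod $p$ Chow ring of all simply connected Kac--Moody
groups. The matrix need not be symmetrizable, and the prime $2$ is included.
\end{abstract}

\section*{Introduction}

Let $A=(a_{ij})$ be a generalized Cartan matrix of size $n$. Let $K$ be the
unitary form of the associated simply connected Kac--Moody group, with maximal
torus $T$ of rank $n$. The subject of this paper is the problem of finding the
dimensions of the groups $\HH^i(K;\ff_p)$.

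If $A$ is of finite type, then $K$ is a compact Lie group, and the problem was
solved by A.~Borel, S.~Araki and others. The untwisted affine case amounts to
the cohomology of loop spaces of compact groups, whose study goes back to
R.~Bott. In 1985 V.~Kac \cite{Kc85} found an approach that applies to all $A$.
The kernel of the characteristic map $\HH^*(BT;\ff_p)\to\HH^*(K/T;\ff_p)$,
called the ideal of {\em generalized invariants}, is generated by a regular
sequence of polynomials of certain degrees $d_1,\ldots,d_n$, and
\begin{equation}\label{poin}
\sum_i\dim\HH^i(K;\ff_p)\,t^i=
\mathcal W_A(t^2)\prod_{i=1}^n\frac{(1-t^2)(1+t^{2d_i-1})}{1-t^{2d_i}},
\end{equation}
where $\mathcal W_A(t)$ is the growth series of the Weyl group, a known
rational function. So everything depends on the numbers $d_i$. We call them
the {\em degrees of $A$ modulo $p$}.

Kac tabulated the degrees in finite type. The general theory of generalized
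invariants is due to Kac and D.~Peterson \cite{KP85}, who also considered
examples among finite linear groups. It was continued by F.~Neumann,
M.~Neusel and L.~Smith \cite{NNS}. Kac--Moody groups of rank two were treated
by N.~Kitchloo \cite{Ki14}, and reflection groups of rank two over $\ff_p$ by
J.~Aguad\'e \cite{Ag16}. For the corresponding question in characteristic zero
see X.~Zhao and C.~Jin \cite{ZJ14}. To our knowledge the degrees modulo $p$ of
a general matrix have not been determined. The difficulty is that the Weyl
group reduces to a modular reflection group which is in general not
semisimple and whose invariants need not form a polynomial ring.

We solve the problem for all $A$ and all $p$. Draw an arrow $i\to j$ whenever
$i\ne j$ and $p\nmid a_{ij}$, and call the strongly connected components of
this graph {\em blocks}. For distinct blocks write $B\to C$ if some arrow
leads from $B$ to $C$. The roots of a block $C$ span an irreducible
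representation of a finite reflection group $H_C$ over $\ff_p$. To this group
we attach a power $h_C$ of $p$, its {\em height}. Our result is the following
(see Theorem~\ref{main}).

\begin{mainthm}
The degrees of $A$ modulo $p$ are the numbers $q_Cd$, where $C$ runs over the
blocks and $d$ runs over the degrees of the submatrix $A_C$. The latter
consist of the degrees of $H_C$, listed together with $h_C$ in
Table~\ref{table}, and of the powers of $p$ given in Proposition~\ref{block}.
The factors $q_C$ are determined by the recursion
$$
q_C=\max\,(\{1\}\cup\{q_Bh_B\mid B\to C\}),
$$
except that for $p=2$ and a one-element block $C$ this value is halved when an
explicit condition on binary expansions fails.
\end{mainthm}

For example, the degrees of $\E_{10}$ modulo an odd prime $p$ are
$$
2,\ p+1,\ p^2+1,\ p^3+1,\ p^4+1,\ \tfrac12(p^5-1),\
p^5-p^4,\ p^5-p^3,\ p^5-p^2,\ p^5-p .
$$
We do not determine the multiplication in $\HH^*(K;\ff_p)$.

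The proof has two ingredients. The first is that the image $R$ of the
characteristic map is, up to shift, the only simple graded module with
Demazure operators. Hence its Poincar\'e polynomial divides that of every such
module. Reflection subgroups then bound $R$ from below, and thickened orbits
of the Weyl group bound it from above. For orthogonal groups the two bounds
determine the degrees, and most of the generators never have to be constructed.
The second ingredient is that the earlier blocks affect a later block only by
replacing its ideal with a Frobenius power.

We rely on the classification of irreducible reflection groups over $\ff_p$,
on the known degrees in finite type, and on a theorem of R.~Stong on
Grassmannians. The basic facts \ref{deg}, \ref{arith} and \ref{orbit}(i) belong
to the theory of \cite{Kc85,KP85,NNS}, and we claim no priority for individual
rows of Table~\ref{table}. We prove them because we need the heights and the
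finer information of Proposition~\ref{nu} as well.

Section~\ref{GI} collects general properties of the degrees, and
Section~\ref{FR} deals with Frobenius powers. Irreducible groups are treated in
Section~\ref{IR} and blocks in Section~\ref{BL}. The main theorem is proved in
Section~\ref{MA}. The remaining two sections contain the topological
consequences and examples.


\section{Generalized invariants}\label{GI}

This section introduces the degrees and the height and provides tools for
estimating them. Throughout, $q$ denotes a power of $p$, possibly $1$, and
$P(M,t)$ is the Poincar\'e series of a graded space $M$.

\begin{ntt}
Let $\Lambda$ be an $\ff_p$-space of dimension $n$ and $V$ its dual. Set
$\overline V=V\otimes\overline\ff_p$, and let $S=S(\Lambda)$ be the ring of
polynomials on $V$. For $v\in V$ define operators $D_v^{(k)}$ on $S$ by
$f(x+tv)=\sum_k t^k(D^{(k)}_vf)(x)$.

A {\em reflection system} on $\Lambda$ is a set $\Phi$ of pairs
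$(\alpha,\alpha^\vee)\in\Lambda\times V$ with $\alpha^\vee\neq0$ and
$\alpha(\alpha^\vee)=2$. We call $\alpha$ a root and $\alpha^\vee$ a coroot,
and we write $\alpha$ for the pair. For $p=2$ a root may be zero. Put
$$
s_\alpha(\lambda)=\lambda-\lambda(\alpha^\vee)\alpha,\qquad
\Delta_\alpha=\sum_{k\ge1}(-\alpha)^{k-1}D^{(k)}_{\alpha^\vee}.
$$
By a {\em reflection} we mean a map $s_\alpha$ with $\alpha\ne0$. For $p=2$
this is a transvection. Let $W\subset\GL(\Lambda)$ be the group generated by
the $s_\alpha$. The {\em Demazure operators} $\Delta_\alpha$ satisfy
\begin{equation}\label{rules}
\begin{gathered}
1-s_\alpha=\alpha\Delta_\alpha,\qquad
\Delta_\alpha(fg)=\Delta_\alpha(f)g+s_\alpha(f)\Delta_\alpha(g),\\
\Delta_\alpha(f^q)=\alpha^{q-1}\Delta_\alpha(f)^q .
\end{gathered}
\end{equation}
An ideal is {\em stable} if all $\Delta_\alpha$ preserve it. An element is a
{\em constant} if all $\Delta_\alpha$ kill it.
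\end{ntt}

\begin{ntt}\label{crit}
The ideal $I=I(\Phi)$ of {\em generalized invariants} consists of those
$f\in S$ for which $(\Delta_{\alpha_1}\cdots\Delta_{\alpha_l}f)(0)=0$ for all
$l\ge0$ and all $\alpha_i\in\Phi$. It is homogeneous, and it is the largest
stable ideal contained in the maximal ideal $S^+$ of the origin. We set
$R=R(\Phi)=S/I$. This ring is finite dimensional, since $p$-th powers of
$W$-invariants are constants.

The ideal $I$ commutes with extension of scalars and does not change if $\Phi$
is replaced by its $W$-orbit. The ring $R$ does not change if $\Lambda$ is
divided by a subspace of constants. We shall often use the following
criterion: {\em a homogeneous stable ideal $J\subset S^+$ equals $I$ if and
only if $S/J$ has no non-zero constants of positive degree.} Indeed, $R$ has no
such constants by definition, while an element of least degree in $I/J$ is a
constant.
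\end{ntt}

A {\em $\Phi$-module} is a finite dimensional graded $S$-module $M$ with
operators $\Delta_\alpha$ of degree $-1$ satisfying the product rule in
\eqref{rules} for $f\in S$ and $g\in M$.

\begin{lem}\label{simple}
Every $\Phi$-module $M$ has a filtration whose quotients are shifted copies of
$R$. In particular, $P(R,t)$ divides $P(M,t)$ and the quotient has non-negative
integer coefficients. If $IM=0$, then $M$ is free over $R$.
\end{lem}

\begin{proof}
It suffices to show that a simple $M$ is a shift of $R$. A non-zero element $m$
of least degree is a constant. So the map $S\to M$, $f\mapsto fm$, commutes
with all $\Delta_\alpha$. It is onto, and its kernel is maximal among proper
homogeneous stable ideals. Hence the kernel is $I$.
\end{proof}

\begin{ntt}\label{deg}
By Lemma~\ref{simple} the $R$-module $I/I^2$ is free. In a Noetherian local
ring, an ideal of finite projective dimension with this property is generated
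by a regular sequence \cite{Va67}. This gives the theorem of Kac and Peterson:
$I=(f_1,\ldots,f_n)$ for a homogeneous regular sequence. The numbers
$d_i=\deg f_i$ are the {\em degrees} of $\Phi$, and
$$
P(R,t)=\prod_{i=1}^n\frac{1-t^{d_i}}{1-t}.
$$
The element $\Delta_\alpha f_j$ lies in the ideal generated by the $f_i$ with
$d_i<d_j$. So these ideals are stable, and each $f_j$ is $W$-invariant modulo
the generators of smaller degree.
\end{ntt}

\begin{lem}\label{arith}
\begin{enumerate}
\item[(i)] If $\Phi'\subset\Phi$, then $P(R(\Phi'),t)$ divides $P(R,t)$. Hence
for every $N$ the system $\Phi$ has at least as many degrees divisible by $N$
as $\Phi'$.
\item[(ii)] Let $v\in\overline V$ be an eigenvector of an element of $W$ with
eigenvalue of order $N$. If $f_j$ has least degree among the generators not
vanishing at $v$, then $N\mid d_j$.
\item[(iii)] The prime-to-$p$ part of $|W|$ divides $\dim R$.
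\item[(iv)] For odd $p$ the ideal $I$ depends only on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $R$ is a $\Phi'$-module. Part (ii) follows from the last
sentence of \ref{deg}. By the same sentence and averaging, the $f_j$ may be
chosen invariant under any given subgroup $\Gamma\subset W$ of order prime to
$p$. Then $|\Gamma|$ divides the rank $\prod d_j$ of $S$ over
$\ff_p[f_1,\ldots,f_n]$, which proves (iii).

Let $p$ be odd. Since $\Delta_\alpha(f-s_\alpha f)=2\Delta_\alpha f$, the ring
$R$ has no $W$-invariants of positive degree. If $\Phi'$ has the same group,
the same holds for $R(\Phi')$, and induction on $d_j$ gives
$f_j\in I(\Phi')$. This proves (iv) by symmetry.
\end{proof}

\begin{dfn}
The {\em height} $h=h(\Phi)$ is the least power of $p$ such that $\lambda^h=0$
in $R$ for all $\lambda\in\Lambda$.
\end{dfn}

\begin{lem}\label{height}
\begin{enumerate}
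\item[(i)] The height is the least $q$ such that $\alpha^{q-1}=0$ in $R$ for
all roots $\alpha$. All degrees are at most $h$.
\item[(ii)] Let $Q$ be a $W$-invariant quadratic form on $V$ with polar form
$b$. Assume that each root $\alpha$ is a non-zero multiple of
$b(\alpha^\vee,\cdot)\ne0$, and that no coroot is killed by all the roots. Put
$\xi_1=Q$, and $\xi_q(x)=b(x,x^{[q]})$ for $q>1$, where $x^{[q]}$ is obtained
by raising the coordinates to the $q$-th power. Then the $\xi_q$ with $q<h$ may
be included among the $f_j$. In particular, $h$ is the least power of $p$ which
is not smaller than any degree.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Delta_\alpha(\lambda^q)=\lambda(\alpha^\vee)\alpha^{q-1}$, and
$\lambda^q$ vanishes in $R$ exactly when it is a constant there. This gives the
first claim. The generators of degree at most $h$ generate an ideal of finite
codimension, so there are $n$ of them. This proves (i).

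The polynomial $\xi_q$ is a constant of degree $q+1$. Suppose that it is not a
minimal generator of $I$, so that $\xi_q=\sum g_jf_j$ with homogeneous
$g_j\in S^+$. We claim that all $g_j$ lie in $I$. If not, let $d$ be the largest
$d_j$ with $g_j\notin I$. Then $\sum_{d_j=d}\Delta_\alpha(g_j)f_j$ vanishes
modulo $I^2$ and the generators of degree less than $d$. As $I/I^2$ is free,
these $g_j$ are constants in $R$, a contradiction.

Thus $\xi_q\in I^2$, and the derivative of $\xi_q$ along $\beta^\vee$ lies in
$I$. This derivative is a non-zero multiple of $\beta^q$. Given $\alpha$,
choose $\beta$ with $\beta(\alpha^\vee)\neq0$ and apply $\Delta_\alpha$. We get
$\alpha^{q-1}\in I$, so $q\ge h$.
\end{proof}

\begin{ntt}\label{fat}
For $u\in\overline V$ put $\Phi_u=\{\alpha\in\Phi\mid\alpha(u)=0\}$. The
Demazure operators of $\Phi_u$ commute with translation by $u$. Let $J_u$ be the
translate of $I(\Phi_u)\otimes\overline\ff_p$ supported at $u$. It is the
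largest $\Phi_u$-stable ideal of polynomials vanishing at $u$.
\end{ntt}

\begin{prop}\label{orbit}
Assume that $\Phi$ is $W$-stable and that all roots are non-zero.
\begin{enumerate}
\item[(i)] The number $|W|/\dim R$ is a power of $p$ with non-negative exponent.
\item[(ii)] If $|Wv|$ is prime to $p$, then the $p$-parts of the degrees of
$\Phi$ and of $\Phi_v$ form the same multiset.
\item[(iii)] Let $v\in V$ and $\lambda\in\Lambda$. If $\lambda^a=0$ in
$R(\Phi_u)$ for all $u\in Wv$ with $\lambda(u)=0$, then
$\lambda^{a+(p-1)h(\Phi_v)}=0$ in $R$. In particular,
$h(\Phi_v)\le h\le p\,h(\Phi_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $\overline\ff_p$. The ideal $J=\bigcap_{u\in Wv}J_u$ is preserved
by $W$. It is also stable. Indeed, let $f\in J$. If $\alpha(u)=0$, then
$\Delta_\alpha f\in J_u$ by definition. Otherwise $\alpha$ is invertible modulo
$J_u$, and $\alpha\Delta_\alpha f=f-s_\alpha f\in J_u$.

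The top-degree forms of the elements of $J$ therefore span a proper homogeneous
stable ideal. It is contained in $I$ and has codimension
$|Wv|\dim R(\Phi_v)$. By Lemma~\ref{simple},
$$
\dim R\ \text{ divides }\ |Wv|\cdot\dim R(\Phi_v).
$$
For a general $v$ the right-hand side is $|W|$, and (i) follows from
Lemma~\ref{arith}(iii). Part (ii) follows from Lemma~\ref{arith}(i) applied to
$N=p,p^2,\ldots$. For (iii) note that
$\lambda^a(\lambda^{p-1}-1)^{h(\Phi_v)}\in J$ and that $I\subset I(\Phi_v)$.
\end{proof}


\section{Frobenius powers}\label{FR}

Here we compute $R$ for two kinds of triangular reflection systems. The results
are Propositions~\ref{frobA} and~\ref{frobB}.

\begin{ntt}
Let $\Lambda=\Lambda'\oplus\Lambda''$, and accordingly $V=V'\oplus V''$ and
$S=S'\otimes S''$. Let $\Phi'$ be a reflection system on $\Lambda'$ with ideal
$I'$, ring $R'$ and height $h'$. We regard it as a system on $\Lambda$ and
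consider a larger system $\Phi=\Phi'\cup\Psi$. For an ideal $J\subset S''$ let
$J^{[q]}$ be the ideal generated by the $q$-th powers of its elements. The
operators $D^{(k)}_v$ with $k<q$ act on $S''/J^{[q]}$.
\end{ntt}

\begin{lem}\label{cartier}
Let $y_1,\ldots,y_m$ be a basis of $\Lambda''$. Every element of
$S''/J^{[q]}$ is uniquely a sum $\sum_ay^ag_a^q$, where $0\le a_i<q$ and
$g_a\in S''/J$. If $f$ is killed by $D_v^{(k)}$ for $1\le k\le q/p$ and all $v$
in a basis of $V''$, then $f=g^q$ with $g\in S''/J$.
\end{lem}

\begin{proof}
The monomials $y^a$ form a basis of $S''$ over its subring of $q$-th powers,
which gives the first claim. Take the $y_i$ dual to the given basis $v_i$. For
$0<k<q$ the operator $D^{(k)}_v$ is a non-zero multiple of a product of
operators $D_v^{(p^i)}$ with $p^i<q$, so it kills $f$. If $a$ is a maximal
exponent with $g_a\ne0$, then $\prod_iD_{v_i}^{(a_i)}f=g_a^q$. Hence $a=0$.
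\end{proof}

\begin{prop}\label{frobA}
Assume that every $\beta\in\Psi$ has $\beta^\vee\in V''$ and
$\beta=\tau_\beta+\bar\beta$ with $\tau_\beta\in\Lambda'$ and
$0\ne\bar\beta\in\Lambda''$. Let $I''$ and $W''$ be the ideal and the group of
the system $\{(\bar\beta,\beta^\vee)\}$ on $\Lambda''$. Assume that the
$W''$-orbit of each $\beta^\vee$ spans $V''$. Let $q$ be the least power of $p$
such that all $\tau_\beta^q$ vanish in $R'$. Then
$$
R=R'\otimes S''/I''^{[q]}.
$$
\end{prop}

\begin{proof}
The operators of $\Phi'$ kill $S''$, and those of $\Psi$ kill $S'$. For
$f\in I''$ we have
$\Delta_\beta(f^q)\equiv\beta^{q-1}\Delta_{\bar\beta}(f)^q$ modulo
$\tau_\beta^q$. So the ideal generated by $I'$ and $I''^{[q]}$ is stable.

Let $f$ be a homogeneous constant in $R'\otimes S''/I''^{[q]}$. By \ref{crit} we
must show that $f$ is a scalar. The operators of $\Phi'$ act on the first factor
only, so $f\in S''/I''^{[q]}$. For $\beta\in\Psi$ Taylor's formula gives
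$$
f=s_\beta f=\sum_{k<q}(-\tau_\beta)^k\otimes
s_{\bar\beta}\bigl(D^{(k)}_{\beta^\vee}f\bigr).
$$
Compare degrees in $R'$. We find that $f$ is $W''$-invariant, and that
$D^{(k)}_{\beta^\vee}f=0$ whenever $k\geq1$ and $\tau_\beta^k\ne0$.

If $q>1$, some $\beta$ has $\tau_\beta^{q/p}\ne0$. Then $D_v^{(k)}f=0$ for
$1\le k\le q/p$ and all $v\in W''\beta^\vee$. By Lemma~\ref{cartier} we have
$f=g^q$ with $g\in S''/I''$. This is trivially true for $q=1$ as well.

For every $\beta\in\Psi$ the component of $\Delta_\beta f$ of degree $0$ in $R'$
is $\bar\beta^{q-1}\Delta_{\bar\beta}(g)^q$. Taking $y_1=\bar\beta$ in
Lemma~\ref{cartier} we get $\Delta_{\bar\beta}g=0$. Hence $g$ is a scalar.
\end{proof}

\begin{prop}\label{frobB}
Assume that all roots $\beta\in\Psi$ lie in $\Lambda'$ and that the
$\Delta_\beta$ preserve $I'$. Let $z_\beta$ be the component of $\beta^\vee$ in
$V''$. Let $q$ be such that all $\beta^{q-1}$ vanish in $R'$. If $q>1$, assume
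that the $z_\beta$ with $\beta^{q/p-1}\ne0$ in $R'$ span $V''$. Then
$$
R=R'\otimes S''/(\Lambda'')^{[q]}.
$$
\end{prop}

\begin{proof}
The ideal in question is stable by \eqref{rules}. As before, a constant $f$ of
the quotient lies in the second factor. From
$$
0=\Delta_\beta f=\sum_{0<k<q}(-\beta)^{k-1}\otimes D^{(k)}_{z_\beta}f
$$
and Lemma~\ref{cartier} we see that $f$ is a $q$-th power, hence a scalar.
\end{proof}

\begin{cor}\label{affine}
Let $\Phi$ consist of all pairs $(\alpha,\alpha^\vee+z)$ with
$\alpha\in\Phi'$ and $z\in V''$. Then
$R=R'\otimes S''/(\Lambda'')^{[h']}$ and $h(\Phi)=h'$.
\end{cor}

\begin{proof}
Combine Proposition~\ref{frobB} with Lemma~\ref{height}(i).
\end{proof}


\section{Irreducible reflection groups}\label{IR}

In this section we find the degrees and the heights of all irreducible groups
generated by reflections over $\ff_p$. The answer is collected in
Table~\ref{table}. We first recall the results that we use.

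\begin{ntt}\label{finite}
By the system $\A_r$, $\E_6$, etc.\ we mean the roots and coroots of that type
on the weight lattice modulo $p$. If $p$ is not a torsion prime of the simply
connected group, then its degrees are the usual degrees of the Weyl group
\cite{De73}. This applies to $\A_r$ for all $p$. Likewise the symmetric group
$\Sy_r$ acting on $\ff_p^r$ has degrees $1,\ldots,r$.

From \cite[Table~II]{Kc85} (see also the table in \cite[\S4]{PSZ}) we take the
following values. The degrees of $\E_6$ modulo $3$ are $2,4,5,6,8,9$. The
degrees of $\E_7$ modulo $3$ and of $\E_8$ modulo $3$ and $5$ are as in
Table~\ref{table}. If $p\mid r+2$, the degrees of $\Sy_{r+2}$ on the
$r$-dimensional span of the roots of $\A_{r+1}$ are $2,\ldots,r+2$ with the
$p$-part of $r+2$ omitted. This last case is that of $\mathrm{PGL}_{r+2}$.
\end{ntt}

\begin{ntt}\label{orthdef}
Let $Q$ be a non-degenerate quadratic form on $V$ of dimension $r$ and Witt
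index $m$, with polar form $b$. For $p=2$ we assume $r\ge4$. If $p=2$ and $r$ is
odd, the radical of $b$ is spanned by a vector $\rho$ with $Q(\rho)=1$.

The {\em full orthogonal system} consists of the pairs $(b(w,\cdot)/Q(w),w)$
with $Q(w)\ne0$ and $b(w,\cdot)\ne0$. For odd $p$ the {\em half system} consists
of those pairs for which $Q(w)$ is a square. We use the following standard
facts (see \cite{Ta92}). The group of the full system is $\OO(Q)$, except that
it has index $2$ in $\OO_4^+(2)$. For $r\ge2$ the group of the half system is
the kernel of the spinor norm, which has index $2$ in $\OO(Q)$. The exceptions
are the groups $(\zz/2)^3$ and $W(\D_4)$ for $p=3$, which are normal of index
$3$ in this kernel. Up to a power of $p$, the order of $\OO(Q)$ is
$$
\prod_{i=0}^{r-m-1}(p^i+1)\prod_{i=1}^m(p^i-1).
$$
The number of non-zero isotropic vectors is $(p^m-1)(p^{r-m-1}+1)$.
\end{ntt}

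\begin{ntt}\label{class}
Let $H\subset\GL(U)$ be an irreducible group generated by reflections, where
$U=\ff_p^r$. For odd $p$, the classification of A.~Zalesskii, V.~Serezhkin and
A.~Wagner \cite{ZS80,Wa80} (see also \cite[\S1]{KM97}), specialized to the
prime field, says that $H$ is one of the following:
\begin{itemize}
\item the group $\SL_r^\pm(p)$ of matrices of determinant $\pm1$;
\item the group of a full or half orthogonal system with $r\geq3$;
\item the group $\Sy_{r+2}$ with $p\mid r+2$ and $r\ge3$;
\item the reduction of a finite subgroup of $\GL_r(\zz_p)$ generated by
reflections of order $2$. We call such a group {\em $p$-adic}.
\end{itemize}
The reductions of complex reflection groups at ramified primes that are defined
over $\ff_p$ occur in the first two items. So does $W(\E_6)$ for $p=3$, $r=5$.

For $p=2$ and $r\ge2$, by J.~McLaughlin \cite{ML69}, $H$ is $\SL_r(2)$, or $r$
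is even and $H$ is $\Sp_r(2)$, $\OO_r^\pm(2)$, $\Sy_{r+1}$ or $\Sy_{r+2}$. The
group $\OO_4^+(2)$ does not occur. In each case all reflections of $H$ are
conjugate.

By this remark and Lemma~\ref{arith}(iv), the degrees and the height of $H$ do
not depend on the chosen generating system.
\end{ntt}

\begin{lem}\label{ext}
Let $H$ be as in \ref{class}. Suppose that $H$ acts on a space
$\Lambda_0\supsetneq U$ without non-zero fixed vectors, and that its
reflections act on $\Lambda_0$ as reflections. Then $\dim\Lambda_0=r+1$, and
the action is that of one of the following systems:
\begin{enumerate}
\item[(a)] $\A_{r+1}$, where $p\mid r+2$ and $H=\Sy_{r+2}$;
\item[(b)] $\E_6$, where $p=3$;
\item[(c)] the full orthogonal system of dimension $r+1$, where $p=2$ and
$H=\Sp_r(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots lie in $U$, so $H$ acts trivially on $\Lambda_0/U$. If $H$ is
generated by $g$ reflections, then $\dim\Lambda_0\le g$. In the case of equality
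their coroots form a basis of $\Lambda_0^*$. The action is then determined by
the numbers $\alpha(\beta^\vee)$, which can be read off from $U$. The groups in
(a), (b) and (c) are generated by $r+1$ reflections. For $\Sp_r(2)$ one may take
the images of the Humphries generators \cite{Hu79}. It remains to exclude the
other groups.

If $p$ is odd and $-1\in H$, the fixed space of this element is an $H$-fixed
complement to $U$, which is impossible. Every $p$-adic group in \ref{class}
contains $-1$ or is generated by $r$ reflections (see \cite{LT09}). The groups
$\SL_r(2)$ and $\Sy_{r+1}$ are generated by $r$ reflections. So we are left
with $\OO^\pm_r(2)$ and with half systems for which $Q$ is not a sum of $r$
squares.

Choose $\lambda\in\Lambda_0\setminus U$. The group $H$ acts on the affine space
$\lambda+U$ without fixed points. By averaging, no subgroup of index prime to
$p$ has a fixed point.

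Write $U=U'\perp\langle v,v'\rangle$, where $v,v'$ is a hyperbolic pair, and put
$H'=H\cap\OO(U')$. The stabilizer $H_v$ has index prime to $p$. In the cases
considered below it is the semidirect product of $H'$ and the group of Eichler
transformations, which is isomorphic to $U'$. Moreover $H'$ is irreducible on
$U'$ and contains a reflection $s_w$. Since $s_ws_{w+v}$ is a non-trivial
Eichler transformation, $H_v$ is generated by $H'$ and $s_{w+v}$. If $H'$ fixes
a point $x$, it fixes the plane $x+\langle v,v'\rangle$. This plane meets the
mirror of $s_{w+v}$, so $H_v$ has a fixed point. Thus it suffices to find a
fixed point of $H'$.

Let $p=2$. The groups $\OO_4^-(2)=\Sy_5$ and $\OO_6^+(2)=\Sy_8$ have been
treated. For the other groups we show by induction on $r$ that every affine
action with linear part $U$, in which the reflections have mirrors, has a fixed
point. The groups $\OO_6^-(2)=W(\E_6)$ and $\OO_8^+(2)=W(\E_8)/\{\pm1\}$ are
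generated by $r$ reflections, whose mirrors meet. In the remaining cases the
induction hypothesis applies to the action of $H'$ on a coset of $U'$.

Let $p\ge5$ and $r\ge4$, or $p=3$ and $r\ge6$. If $r=4$, the plane $U'$ is
anisotropic, so $H'$ is indeed irreducible. Choose
$u\in\langle v,v'\rangle$ so that $U_1=U'\perp\langle u\rangle$ has an
orthonormal basis. The group $H_1=H\cap\OO(U_1)$ is generated by reflections and
contains $-1_{U_1}$. The fixed points of this central element form an affine
line, on which $H_1$ acts by translations. Being generated by involutions, $H_1$
fixes the line pointwise, and so does $H'\subset H_1$.

For $r=3$ and $p\ge7$ use $\HH^1(\SL_2(p),S^2\ff_p^2)=0$. This holds because
$\mathrm{diag}(a,a^{-1})$ acts by $a^{\pm4}$ on the one-dimensional $\HH^1$ of
the Sylow subgroup. The remaining pairs $(p,r)=(5,3)$, $(3,3)$, $(3,4)$,
$(3,5)$ give $\Sy_5$, $\Sy_4$, $\Sy_6$, $W(\E_6)$, which have been treated.
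\end{proof}

We now go through the list \ref{class}.

\begin{prop}\label{linear}
The degrees of $\SL_r^\pm(p)$, where $r\ge2$ if $p=2$, are $p^r-p^j$ for
$0<j<r$ and $\gcd(2,p-1)\frac{p^r-1}{p-1}$. The height is $p^r$.
\end{prop}

\begin{proof}
By Dickson's theorem the invariants form a polynomial ring with generators of
these degrees. They generate an ideal of codimension $|W|$ contained in $I$. By
Proposition~\ref{orbit}(i) it suffices to show that $p^{r(r-1)/2}$ divides
$\dim R$. This is clear for $r=1$, and for $\SL_2(2)$, which is $\A_2$. In
general take a hyperplane $\Lambda'\subset\Lambda$, and consider the reflections
whose roots lie in $\Lambda'$ and whose coroots do not vanish on $\Lambda'$.
Corollary~\ref{affine} applies to this subsystem, with $h'=p^{r-1}$ by
induction. We conclude by Lemma~\ref{arith}(i).

Every $\lambda$ is a root of $\prod_{\mu\in\Lambda}(X-\mu)$, so $h\le p^r$. Some
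degree exceeds $p^{r-1}$, so $h=p^r$.
\end{proof}

\begin{lem}\label{sympl}
Consider the full orthogonal system for $p=2$ and odd $r$. Let
$U\subset\Lambda$ be the annihilator of $\rho$, and let $I_U$ and $R_U$ belong
to the induced system on $U$, whose group is $\Sp_{r-1}(2)$. Then $I$ is
generated by $I_U$ and $Q$.
\end{lem}

\begin{proof}
These elements generate a stable ideal. It has codimension $2\dim R_U$, since
$Q$ is a monic quadratic polynomial over $S(U)$. We have $I\cap S(U)=I_U$, so
$R_U\subset R$. The inclusion is proper, because the coroots span $V$ and hence
$I$ contains no linear form. By Lemma~\ref{simple} the dimension of $R$ is a
multiple of $\dim R_U$, so it equals $2\dim R_U$.
\end{proof}

For a full system put $e=r-2m$. For a half system put $e=1$ if the anisotropic
part of $Q$ represents a non-zero square, and $e=0$ otherwise. Then $r$ equals
$2m+e$ or, for some half systems, $2m+e+1$.

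\begin{prop}\label{orth}
A full or half orthogonal system has height $p^{m+e}$. The degrees of a full
system are
\begin{equation}\label{list}
p^i+1\quad(0\le i<m+e),\qquad p^e(p^m-p^j)\quad(0\le j<m).
\end{equation}
For a half system with $r=2m+e$ and $m\geq1$ one replaces $p^e(p^m-1)$ in
\eqref{list} by its half. For a half system with $r=2m+e+1$ one adds
$\frac12(p^{m+e}+1)$ to \eqref{list}.
\end{prop}

\begin{proof}
We use induction on $m$. For odd $p$ and $m=0$ the group has order prime to $p$
and rank at most $2$. Its degrees are the usual ones, and the height is given by
Lemma~\ref{height}(ii). Here a half system with $r=e$ is full. For $p=2$ the
induction starts from $r=4$ and $r=5$, where the systems are
$\A_2\times\A_2$, $\A_4$ and $\A_5$. The half systems with $p=3$, $m=1$, $r\le3$
are also checked directly. Their groups are $\zz/2$, $W(\A_3)$ and $(\zz/2)^3$.

\medskip
{\em The $p$-parts.} Write $V=V'\perp\langle v,v'\rangle$ with a hyperbolic pair
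$v,v'$. The system $\Phi'$ of $V'$ has the same $e$, so $h'=p^{m+e-1}$. The
linear form $b(v,\cdot)$ is a constant for $\Phi_v$. Modulo this form, $\Phi_v$
is a system on $(v^\perp)^*$ consisting of the pairs $(\alpha,\alpha^\vee+cv)$
with $\alpha\in\Phi'$ and $c\in\ff_p$. By Corollary~\ref{affine},
\begin{equation}\label{local}
R(\Phi_v)=R'\otimes\ff_p[\omega]/(\omega^{h'}).
\end{equation}
If $p=2$ and $r$ is odd, there is one more pair $(0,\rho+v)$. Its operator is
the derivative along $\rho+v$. By Lemma~\ref{sympl} it kills a set of generators
of the ideal defining \eqref{local}, so \eqref{local} remains true.

The group $W$ is normal in $\OO(Q)$, so $|Wv|$ divides the number of non-zero
isotropic vectors and is prime to $p$. By Proposition~\ref{orbit}(ii) the true
degrees and the asserted ones have the same multiset of $p$-parts. By
Proposition~\ref{orbit}(i) and \ref{orthdef} they also have the same product.

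\medskip
{\em The height.} By Proposition~\ref{orbit}(iii) the height is $h'$ or $ph'$.
Suppose that it is $h'$. By Lemma~\ref{height} the numbers $p^i+1$ with $p^i<h'$
are degrees, and all other degrees are at most $h'$. But all other numbers in
the asserted list are at least $h'$, and one of them is $h'+1$. This contradicts
the equality of the products. So $h=p^{m+e}$, and all $p^i+1$ with $i<m+e$ are
degrees.

\medskip
{\em Full systems.} The remaining $m$ degrees have $p$-parts $p^{e+j}$, where
$0\le j<m$, and are at most $p^{m+e}$. So the $j$-th of them is at most
$p^{m+e}-p^{e+j}$. Comparing the products we get equality for all $j$.

\medskip
{\em Half systems with $r=2m+e+1$.} The space $V$ contains a non-degenerate
non-hyperbolic subspace of dimension $2(m+e)$. So $\OO(Q)$ has an element of
order $p^{m+e}+1$ with an eigenvalue of the same order. Its square lies in $W$.
By Lemma~\ref{arith}(ii) some degree is divisible by $N=\frac12(p^{m+e}+1)$.
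This degree is at most $h<2N$, so it equals $N$. Outside the cases checked
above, $N$ is not of the form $p^i+1$. The remaining $m$ degrees are found as
for full systems.

\medskip
{\em Half systems with $r=2m+e$.} The ring of the full system has dimension
$2\dim R$. By Lemma~\ref{simple} its Poincar\'e polynomial is $(1+t^d)P(R,t)$
for some $d$. So the degrees are obtained from \eqref{list} by halving one
entry. It remains to show that no degree is divisible by $N=p^m-1$. We may
assume $p^m>3$.

Suppose that $g\in\OO(Q)$ has an eigenvalue $\zeta$ of order $N$. Then the $2m$
numbers $\zeta^{\pm p^j}$ are distinct eigenvalues. So $g$ preserves a
decomposition $V=(L\oplus L')\perp V_0$, where $L$ and $L'$ are totally
isotropic of dimension $m$. The space $V_0$ is zero or a line on which $Q$ takes
square values. The spinor norm of $g$ is therefore $\det(g|_L)$. This is the
norm of $\zeta$, which generates $\ff_p^\times$. Hence $g\notin W$.

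It follows that $\zeta x\notin Wx$ for every non-zero $x\in\overline V$. So there
are homogeneous invariants $g_i$ of degrees $e_i$ not divisible by $N$ whose
only common zero is the origin. The homology groups of their Koszul complex over
$S$ are $\Phi$-modules. By Lemma~\ref{simple}, $P(R,t)$ divides
$\prod_i(1-t^{e_i})/(1-t)^r$. Hence no degree is divisible by $N$.
\end{proof}

For complex reflection groups we use the notation of Shephard and Todd and the
tables of \cite{LT09}. The {\em coexponents} of such a group are the degrees in
which the space of linear forms occurs in the coinvariant algebra.

\begin{prop}\label{padic}
Let $p$ be odd and let $H$ be a $p$-adic group as in \ref{class}. Assume that
$(H,p)$ is not one of $(G_{12},3)$, $(\F,3)$, $(\E_7,3)$, $(\E_8,3)$,
$(\E_8,5)$. Then the degrees of $H$ are its degrees in characteristic zero. The
height is the least power of $p$ not smaller than any degree, except that it is
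$p$ times larger in the cases
\begin{equation}\label{exc}
\begin{gathered}
(G_{12},11),\quad(G_{13},17),\quad(G_{22},29),\quad(G_{31},29),\\
G(2k,k,r)\ \text{ with $k\ge2$ and $2k(r-1)+1$ a power of $p$}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $L$ be the $\zz_p$-lattice with $\Lambda=L/pL$. Since $\Lambda$ is
irreducible, $L$ is unique up to scaling. Let $M$ be the image of $S(L)$ in the
coinvariant algebra over $\mathbb Q_p$. Then $M/pM$ is the quotient of $S$ by a
stable ideal of codimension $|H|$. By Proposition~\ref{orbit}(i) we have
$R=M/pM$ as soon as the $p$-part of $|H|$ divides $\dim R$.

Weyl groups are covered by \ref{finite}. By \cite{CE74} the other cases with
$p\mid|H|$ are $G(m,k,r)$ with $m\mid p-1$, and $(G_{29},5)$, $(G_{31},5)$,
$(G_{34},7)$. The first group contains $\Sy_r$ permuting a basis. The last three
contain a reflection subgroup $\Sy_p$ for which $L$ is the weight lattice of
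$\A_{p-1}$, see \cite{Ag89}. These subgroups have index prime to $p$. So the
claim on the degrees follows from \ref{finite} and Lemma~\ref{arith}(i).

For real groups the height is given by Lemma~\ref{height}(ii).

Consider the three groups containing $\Sy_p$. This subgroup fixes a non-zero
$v\in V$. It is irreducible on the annihilator $U\subset\Lambda$ of $v$, which
has dimension $p-2$. The group of $\Phi_v$ contains $\Sy_p$. It acts faithfully
on $U$, because the kernel is a submodule of $\Hom(\Lambda/U,U)\simeq U$ and
$p^2\nmid|H|$. By Lemma~\ref{ext} it is the group of $\A_{p-1}$, whose height is
$p$. So $h\le p^2$ by Proposition~\ref{orbit}(iii). Since some degree exceeds
$p$, we get $h=p^2$, as asserted.

In the remaining cases the map $\lambda\mapsto\lambda^q$ lifts to an equivariant
map $L\to S^q(L)$. For $p\nmid|H|$ this follows by averaging, and for monomial
groups we take $x_i\mapsto x_i^q$. So $h\le q$ whenever $q$ is not a coexponent.
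All coexponents are smaller than the largest degree, except for the groups
$G_{12}$, $G_{13}$, $G_{22}$, $G_{31}$ and $G(2k,k,r)$ with $k\ge2$. Each of these
has exactly one larger coexponent, namely $11$, $17$, $29$, $29$ and
$2k(r-1)+1$. It remains to show that $h>q$ if this coexponent is a power $q$ of
$p$.

For $G(2k,k,r)$ put $y_i=x_i^{2k}$, and let $\sigma_i$ be the elementary
symmetric functions of the $y_i$. The ideal $I$ is generated by
$\sigma_1,\ldots,\sigma_{r-1}$ and $(x_1\cdots x_r)^2$. Its intersection with
$x_1\ff_p[y]$ is $x_1\cdot(\sigma_1,\ldots,\sigma_r)$, which does not contain
$x_1^q=x_1y_1^{r-1}$.

In the other four cases $p\nmid|H|$. The invariant vector fields then have a
basis $\theta_1,\ldots,\theta_r$ over $S^H$ whose degrees are the coexponents,
where $\theta_1$ is the Euler field. If $h\le q$, averaging gives
$\sum x_i^q\partial_i=\sum_{i<r}g_i\theta_i$ with homogeneous $g_i\in S^+$. On
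the common zeros of $g_2,\ldots,g_{r-1}$ the vector $x^{[q]}$ is proportional to
$x$. So $\mathbb P(V)$ has infinitely many $\ff_q$-points, which is absurd.
\end{proof}

\begin{ntt}\label{table}
Modulo $3$ we have $G_{12}=\SL_2^\pm(3)$ and $W(\F)=\OO_4^+(3)$. So the following
table covers all groups of \ref{class}. A group occurring in several rows has
the same degrees in each of them.

\medskip
\noindent
\begin{tabular}{|l|l|l|}
\hline
$H$ & $p$ & degrees\\ \hline
$\SL_r^\pm(p)$ & any & $p^r-p^j\ (0<j<r)$,\quad
$\gcd(2,p-1)\frac{p^r-1}{p-1}$\\
orthogonal & any & as in Proposition~\ref{orth}\\
$\Sp_{2m}(2)$, $m\ge2$ & $2$ & $2^i+1$,\quad $2^{m+1}-2^i\quad(1\le i\le m)$\\
$\Sy_{r+1}$ & $p\nmid r+1$ & $2,3,\ldots,r+1$\\
$\Sy_{r+2}$, $r\ge3$ & $p\mid r+2$ & $2,3,\ldots,r+2$ without the $p$-part of
$r+2$\\
$W(\E_7)$ & $3$ & $2,4,6,8,10,14,18$\\
$W(\E_8)$ & $3$ & $2,4,8,10,14,18,20,24$\\
$W(\E_8)$ & $5$ & $2,6,8,12,14,18,20,24$\\
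other $p$-adic groups & odd & the degrees in characteristic zero\\
\hline
\end{tabular}
\medskip

In every row the height is the least power of $p$ not smaller than any degree,
except in the cases \eqref{exc}, where it is $p$ times larger. For $\Sy_{r+1}$,
$W(\E_7)$ and $W(\E_8)$ this is Lemma~\ref{height}(ii). The rings of $\Sp_r(2)$
and $\Sy_{r+2}$ embed in the rings of the systems \ref{ext}(c) and (a). By
Lemma~\ref{height}(i) they have the same heights as those systems.
\end{ntt}


\section{Blocks and their degrees}\label{BL}

We return to a generalized Cartan matrix $A$ and treat its blocks one at a time.

\begin{ntt}
Let $\Lambda$ have basis $\omega_1,\ldots,\omega_n$, let the $\alpha_i^\vee$ be
the dual basis, and put $\alpha_j=\sum_ia_{ij}\omega_i$. The degrees of $A$ modulo
$p$ are the degrees of this reflection system. For a block $C$ we apply the same
construction to the principal submatrix $A_C$ and obtain $\Lambda_C$, $S_C$,
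$I_C$, $R_C$, $W_C$ and the height $h_C$.

We call $C$ {\em degenerate} if $p=2$ and $|C|=1$. Then the root is zero and
$R_C=\ff_2[\omega]/(\omega^2)$. So the only degree is $2$, and $h_C=2$.
\end{ntt}

\begin{ntt}\label{core}
Let $C$ be a non-degenerate block. All its roots are non-zero. They span a
subspace $U\subset\Lambda_C$ whose dimension $r$ is the rank of $A_C$ modulo
$p$. A non-zero $W_C$-submodule of $\Lambda_C$ contains a root, and then all the
roots, since $C$ is strongly connected. So $\Lambda_C$ has no non-zero fixed
vectors, and the image $H_C$ of $W_C$ in $\GL(U)$ is irreducible. It is
absolutely irreducible, because it contains a reflection. In the same way the
orbit of each coroot spans $\Lambda_C^*$.

The kernel of $W_C\to H_C$ is an $H_C$-submodule of $\Hom(\Lambda_C/U,U)$. Hence
it equals $\Hom(\Lambda_C/\Lambda_0,U)$ for a unique subspace
$\Lambda_0\supset U$, on which $W_C$ acts through $H_C$. Every reflection of
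$H_C$ acts on $\Lambda_0$ as a reflection. For odd $p$ it is an involution which
is trivial on $\Lambda_0/U$, and for $p=2$ it is conjugate to a generator.

We call $C$ {\em split} if $\Lambda_0=U$, that is, if
$|W_C|=|H_C|\,p^{r(|C|-r)}$. Otherwise $\Lambda_0$ is described by
Lemma~\ref{ext}.
\end{ntt}

\begin{prop}\label{block}
Let $C$ be a non-degenerate block. Then $h_C$ is the height of $H_C$. The
degrees of $A_C$ are the degrees of $H_C$ together with $|C|-r$ copies of $h_C$,
with two exceptions:
\begin{itemize}
\item if $C$ is not split and $H_C=\Sy_{r+2}$, one copy of $h_C$ is replaced by
the $p$-part of $r+2$;
\item if $C$ is not split and $H_C=\Sp_r(2)$, one copy of $h_C$ is replaced by
$2$.
\end{itemize}
For every block and every non-zero $\lambda\in\Lambda_C$ we have
$\lambda^{h_C/p}\ne0$ in $R_C$.
\end{prop}

\begin{proof}
Write $\Lambda_C=\Lambda_0\oplus\Lambda''$. Conjugation by the kernel of
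$W_C\to H_C$ adds an arbitrary element of $V''$ to a coroot and does not change
the root. So the $W_C$-orbit of the system of $A_C$ has the form required in
Corollary~\ref{affine}, and
\begin{equation}\label{RC}
R_C=R_0\otimes S''/(\Lambda'')^{[h_C]},
\end{equation}
where $R_0$ is the ring of the system on $\Lambda_0$. The ring of the system on
$U$ embeds in $R_C$, so the heights agree by Lemma~\ref{height}(i).

If $C$ is not split, the system on $\Lambda_0$ has one more degree than $H_C$. By
\ref{finite} and Lemma~\ref{sympl} this degree is the $p$-part of $r+2$ in case
(a), and $2$ in case (c). In case (b) the group $H_C$ belongs to a half system
with $m=2$ and $e=0$. Its degrees are $2,4,5,6,8$, so the additional degree is
$9=h_C$.

Finally let $\lambda\ne0$ and $\lambda^q=0$ in $R_C$. Then $\alpha_i^{q-1}=0$
whenever $\lambda(\alpha_i^\vee)\ne0$. Repeat this with $\alpha_i$ in place of
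$\lambda$. By strong connectedness $\alpha_j^{q-1}=0$ for all $j\in C$, so
$q\ge h_C$.
\end{proof}

For $p=2$ we need more. For non-zero $\lambda\in\Lambda_C$ let $\nu(\lambda)$ be
the least integer such that $\lambda^{\nu(\lambda)}=0$ in $R_C$. If $C$ is
degenerate, then $\nu(\lambda)=2$. If $\lambda\notin\Lambda_0$, then
$\nu(\lambda)=h_C$ by \eqref{RC}. If $\lambda\in\Lambda_0$, we may compute in
$R_0$. For $\Sy_{r+2}$ and $\Sp_r(2)$ we may also pass to the larger systems
\ref{ext}(a) and (c). So the next proposition covers all remaining cases.

\begin{prop}\label{nu}
Let $p=2$ and $\lambda\neq0$, and let $h$ be the height of the system.
\begin{enumerate}
\item[(i)] For $\SL_r(2)$ we have $\nu(\lambda)=h-1$.
\item[(ii)] For $\A_{k-1}$ with $k\ge5$ write
$\Lambda=\ff_2^k/(1,\ldots,1)$, and represent $\lambda$ by a vector with
$j\le k/2$ non-zero entries. Then $\nu(\lambda)=k$ if $j=1$. We have
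$\nu(\lambda)=h-1$ if $j=2$, or if $j=3$ and $k=h/2+1$. Otherwise
$\nu(\lambda)=h$.
\item[(iii)] For an orthogonal system with $r\ge6$ we have $\nu(\lambda)=h-1$ if
$\lambda$ is a root. Suppose that $\lambda$ is not a root. For even $r$,
$\nu(\lambda)=h$ if $Q$ is hyperbolic, and $\nu(\lambda)=h-3$ otherwise. For odd
$r$, $\nu(\lambda)=h$ if $Q|_{\ker\lambda}$ is hyperbolic, and
$\nu(\lambda)=h-2$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Roots satisfy $\nu\le h-1$ by Lemma~\ref{height}(i). In (i) all non-zero
$\lambda$ are conjugate roots. If $\lambda^{h-2}=0$, all degrees would be at most
$h-2$, whereas $h-1$ is a degree.

In (ii) the ring $R$ is the mod $2$ cohomology of the manifold of complete flags
in $\mathbb R^k$. It contains the cohomology of the Grassmannian of $j$-planes,
and $\lambda$ is the class $w_1$ of the latter. The assertion is Stong's theorem
on the height of $w_1$ \cite{St82}.

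We turn to (iii). The upper bounds $h-3$ and $h-2$ hold for $r=4$ and $r=5$ by
the case $j=1$ of (ii). Let $u$ be a non-zero isotropic vector with
$\lambda(u)=0$. Then $\lambda$ induces on $u^\perp/u$ either zero or a linear
form of the same kind. So these bounds follow by induction from \eqref{local}
and Proposition~\ref{orbit}(iii).

For the lower bounds choose generators of $I$ which include the $\xi_q$. There
is a unique generator $f$ of the largest degree $d=2^e(2^m-1)=h-2^e$. The other
generators generate a stable ideal $I_1$.

Let $L\subset V$ be totally isotropic of dimension $m\ge2$. A Singer cycle of
$\GL(L)$ extends to an element of $W=\OO(Q)$. Let $w\in\overline L$ be one of its
eigenvectors. The Frobenius conjugates of $w$ span $\overline L$, so an element of
$\Lambda$ vanishes at $w$ only if it vanishes on $L$. The $\xi_q$ vanish on
$\overline L$. Among the other generators only $f$ has degree divisible by
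$2^m-1$. By Lemma~\ref{arith}(ii), $I_1$ vanishes at $w$ and $f(w)\ne0$.

Let $a+1$ be the asserted value of $\nu(\lambda)$, and suppose $\lambda^a\in I$.
Then
$$
\lambda^a\equiv gf\pmod{I_1},\qquad \deg g=a-d .
$$
Since $\lambda$ is non-zero on some $L$, we have $g\notin I_1$. In particular
$a\ge d$. This excludes the roots of a hyperbolic $Q$, and the non-roots with
non-hyperbolic kernel for odd $r$.

In all other cases there are subspaces $L\subset\ker\lambda$. For such an $L$ we
have $I_1\subset J_w$ by \ref{fat}. Also $\lambda^a\in J_w$, since
$h(\Phi_w)\le h/2\le a$ by \eqref{local}. As $f(w)\ne0$, we get $g\in J_w$.
Passing to the top-degree form gives
\begin{equation}\label{gin}
g\in I(\Phi_w).
\end{equation}
Here $\Phi_w$ consists of the pairs whose coroot lies in $L^\perp$. It follows
that $\deg g>0$. Only two cases remain.

First, $r$ is odd, $\ker\lambda$ is hyperbolic, and $g$ is linear. By
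\eqref{gin}, $g$ kills the coroots $\rho+l$ for all non-zero $l\in L$ and all
$L\subset\ker\lambda$. These span $V$, so $g=0$, a contradiction.

Second, $r$ is even, $Q$ is not hyperbolic, $\lambda=b(c,\cdot)$ with $Q(c)=1$,
and $g$ is quadratic. Now $L^\perp$ is the sum of $L$ and an anisotropic plane.
By Corollary~\ref{affine} the system induced by $\Phi_w$ on $(L^\perp)^*$ has
degrees $2,3,4,\ldots,4$. So $g|_{L^\perp}$ is a multiple of $Q|_{L^\perp}$.
Since $c\in L^\perp$, the form $g'=g-g(c)Q$ vanishes on $L^\perp$ for every
$L\subset\ker\lambda$.

These spaces $L^\perp$ cover $\ker\lambda$, so $g'=\lambda\mu$ with
$\mu\in\Lambda$. They also contain every $x$ with $\lambda(x)=Q(x)=1$, because
$\langle c,x\rangle^\perp$ is then hyperbolic. Hence $Q$ vanishes on the affine
subspace $\{\lambda=\mu=1\}$. If $\mu\ne0$, this subspace is non-empty of
dimension at least $r-2>r/2$, and $b$ vanishes on its direction space. This is
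impossible. So $g'=0$ and $g\in I_1$, a contradiction.
\end{proof}


\section{The degrees of a Cartan matrix}\label{MA}

We now assemble the blocks and prove the main theorem.

\begin{dfn}\label{qC}
The relation $B\to C$ has no cycles, so we may define powers $q_C$ of $p$
recursively. Put
$$
\tilde q_C=\max\,(\{1\}\cup\{q_Bh_B\mid B\to C\}).
$$
If $C$ is non-degenerate, put $q_C=\tilde q_C$.

Let $C=\{j\}$ be degenerate. For $B\to C$ put
$\tau_{j,B}=\sum_{i\in B}a_{ij}\omega_i\in\Lambda_B$. Set $q_C=\tilde q_C$ if one
can write
\begin{equation}\label{binary}
\tilde q_C-1=\sum_{B\to C}n_B,\qquad 0\le n_B<q_B\,\nu(\tau_{j,B}),
\end{equation}
where the $n_B$ have pairwise disjoint binary expansions. Otherwise set
$q_C=\tilde q_C/2$.
\end{dfn}

\begin{thm}\label{main}
Let $A$ be a generalized Cartan matrix and $p$ a prime. Then the ideal of
generalized invariants of $A$ modulo $p$ is generated by the Frobenius powers
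$I_C^{[q_C]}$, so that
$$
R=\bigotimes_CS_C/I_C^{[q_C]}.
$$
The degrees of $A$ modulo $p$ are the numbers $q_Cd$, where $C$ runs over the
blocks and $d$ over the degrees of $A_C$. For a degenerate block $d=2$. For the
other blocks the numbers $d$ are given by Proposition~\ref{block} and
Table~\ref{table}.
\end{thm}

\begin{proof}
We use induction on the number of blocks. Choose a block $C$ from which no arrow
leads to another block. Let $\Lambda'$ be spanned by the $\omega_i$ with
$i\notin C$, and put $\Lambda''=\Lambda_C$. The roots $\alpha_i$ with $i\notin C$
lie in $\Lambda'$. They form a system $\Phi'$ for which the theorem holds by
induction. For $j\in C$ the component of $\alpha_j$ in $\Lambda'$ is
$\tau_j=\sum_{B\ne C}\tau_{j,B}$, with $\tau_{j,B}$ as in Definition~\ref{qC}. We
have $B\to C$ exactly when $\tau_{j,B}\ne0$ for some $j\in C$.

Let $0\ne\lambda\in\Lambda_B$. By Lemma~\ref{cartier} the nilpotency order of
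$\lambda$ in $S_B/I_B^{[q_B]}$ is $q_B$ times its nilpotency order in $R_B$. So
by Proposition~\ref{block} the least $q$ with $\lambda^q=0$ in $R'$ is $q_Bh_B$.
The summands of $\tau_j^q=\sum_B\tau_{j,B}^q$ lie in different tensor factors of
$R'$. Therefore $\tilde q_C$ is the least $q$ such that all $\tau_j^q$ vanish.

If $C$ is non-degenerate, Proposition~\ref{frobA} applies by \ref{core} and gives
the result.

Let $C=\{j\}$ be degenerate. Then $\alpha_j=\tau_j$. By Proposition~\ref{frobB}
we have $R=R'[\omega_j]/(\omega_j^q)$, where $q$ is the least power of $2$ with
$\tau_j^{q-1}=0$. By the previous paragraph, $q=2\tilde q_C$ if
$\tau_j^{\tilde q_C-1}\ne0$, and $q=\tilde q_C$ otherwise. Expand
$\tau_j^{\tilde q_C-1}$ by the multinomial theorem. The terms have different
multidegrees. By Lucas' theorem a coefficient is odd exactly when the exponents
have pairwise disjoint binary expansions. So this power is non-zero if and only
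if a decomposition \eqref{binary} exists. In both cases $q=2q_C$.
\end{proof}

\begin{cor}
Assume that $p\mid a_{ij}$ if and only if $p\mid a_{ji}$. This holds, for
instance, when $A$ is symmetric. Then all $q_C$ equal $1$, and the degrees of $A$
are those of its blocks.
\end{cor}

\begin{proof}
There are no arrows between different blocks.
\end{proof}


\section{Applications to cohomology}

\begin{ntt}\label{kac}
Let $K$ and $T$ be as in the Introduction, with the convention
$a_{ij}=\alpha_j(\alpha_i^\vee)$. Identify $\HH^{2*}(BT;\ff_p)$ with $S$. The
Schubert classes form a basis of $\HH^{2*}(K/T;\ff_p)$, so its Poincar\'e series
is $\mathcal W_A(t)$. Let $\Ch^*(K)$ be the image of $\HH^{2*}(K/T;\ff_p)$ in
$\HH^{2*}(K;\ff_p)$. In finite type this is the mod $p$ Chow ring of the complex
group. We use the following theorem of Kac \cite{Kc85} (see also
\cite[\S6]{Ki14}).

{\em The kernel of the characteristic map is $I$, and $\HH^{2*}(K/T;\ff_p)$ is a
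free $R$-module. We have $\Ch^*(K)=\HH^{2*}(K/T;\ff_p)\otimes_R\ff_p$. As a graded
$\Ch^*(K)$-module, $\HH^*(K;\ff_p)$ is the tensor product of $\Ch^*(K)$ and an
exterior algebra on generators of degrees $2d_i-1$.}
\end{ntt}

\begin{cor}
Let $(C,d)$ run over the pairs of Theorem~\ref{main}. Then
\begin{align*}
P(\Ch^*(K),t)&=\mathcal W_A(t)\prod_{(C,d)}\frac{1-t}{1-t^{q_Cd}},\\
P(\HH^*(K;\ff_p),t)&=P(\Ch^*(K),t^2)\prod_{(C,d)}\bigl(1+t^{2q_Cd-1}\bigr).
\end{align*}
\end{cor}

\begin{proof}
Combine \ref{kac} with Theorem~\ref{main}. This is formula \eqref{poin}.
\end{proof}

\begin{cor}
The largest dimension of a Schubert variety in $K/T$ on which some product of
classes from $\HH^2(K/T;\zz)$ has degree prime to $p$ equals
$\sum_{(C,d)}(q_Cd-1)$.
\end{cor}

\begin{proof}
The Schubert varieties form a basis of homology. So this dimension is the top
degree of $R$.
\end{proof}


\section{Examples}

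We first compare Theorem~\ref{main} with known cases and then turn to matrices
of indefinite type.

\paragraph{The case $n=2$.}
Let $a_{12}=-a$ and $a_{21}=-b$. If $p$ divides both $a$ and $b$, the degrees are
$2,2$. If it divides exactly one of them, they are $2,2p$. If $p$ is odd and
$ab\equiv4$, there is one block of rank $1$, and they are $2,p$. Otherwise $H_C$
is dihedral of some order $2k$, and they are $2,k$. This agrees with
\cite{Ki14}.

\paragraph{Finite type, $p=2$.}
The matrix of $\F$ has two blocks of type $\A_2$ joined by an arrow. The first
has height $4$, so the degrees are $2,3,8,12$. For $\mathrm{Spin}_{2k+1}$ a block
$\A_{k-1}$ is followed by a degenerate block, with $\nu=k$. The degrees are
$2,\ldots,k$ and the least power of $2$ exceeding $k$. The systems $\E_6$, $\E_7$,
$\E_8$ are orthogonal with $(m,e)=(2,2)$, $(3,1)$, $(4,0)$. Their degrees are
$2,3,5,9$ followed by $8,12$, by $8,12,14$ and by $8,12,14,15$ respectively. All
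these values agree with \cite{Kc85}.

\paragraph{The group $\E_9$.}
There is one block, of rank $8$. It is split, and $H_C$ is the reduction of
$W(\E_8)$. So the degrees are those of $\E_8$ together with $h_C$. This number is
$16$ for $p=2$, $27$ for $p=3$, $p^2$ for $5\le p\le29$, and $p$ for $p\ge31$.

\paragraph{The groups $\E_{10}$ and $\E_{11}$.}
The root lattice of $\E_{10}$ is even unimodular of signature $(9,1)$, so its
quadratic form is hyperbolic modulo every $p$. The group $H_C$ preserves this
form and contains $W(\E_8)$. The latter excludes the symmetric and the monomial
groups of rank $10$. By \ref{class} we obtain a half system for odd $p$ and a full
system for $p=2$, with $m=5$ and $e=0$. For odd $p$ the degrees are those displayed
in the Introduction. For $p=2$ they are
$$
2,\ 3,\ 5,\ 9,\ 16,\ 17,\ 24,\ 28,\ 30,\ 31 .
$$

The root lattice of $\E_{11}$ is the orthogonal sum of those of $\E_{10}$ and
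$\A_1$. Modulo $2$ it is a non-degenerate quadratic space of dimension $11$. Hence
$W_C$ acts faithfully on $U$, and the block is not split. Since $H_C$ contains
$\OO_{10}^+(2)$, Lemma~\ref{ext} gives $H_C=\Sp_{10}(2)$. The degrees modulo $2$
are
$$
2,\ 3,\ 5,\ 9,\ 17,\ 32,\ 33,\ 48,\ 56,\ 60,\ 62 .
$$

\paragraph{Several blocks.}
Let $a_{i,i+1}=-1$ and $a_{i+1,i}=-p$, and let all other off-diagonal entries be
divisible by $p$. Such a matrix need not be symmetrizable. The blocks are single
vertices of height $p$ arranged in a chain. For every $p$ the degrees are
$2,2p,\ldots,2p^{n-1}$.


\end{document}
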